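\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{When is subsampling equivalent to ridge regularization?\\ Norm bounds and a converse for arbitrary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patil and Du showed that, for random linear features, subsample ridge ensembles along certain paths have asymptotically equal risks. We bound the distance between the estimators themselves, for every fixed design and every response. The bound is dimension-free and is linear in the largest entry of $H-h\,\Id$, where $H$ is the ridge hat matrix and $h$ parameterizes the path. We also prove a converse, which for designs of bounded norm gives a necessary and sufficient condition for equivalence. In the random model of Patil and Du we obtain convergence in Euclidean norm, uniformly over responses and over the path, including its ridgeless endpoint. For Gaussian features the exact rate is $\sqrt{\log n/n}$. Finally, we treat the paths with zero penalty. There the equivalence fails at the interpolation threshold, and for larger subsamples it is governed by the largest atom of the feature distribution.
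\end{abstract}

\section{Introduction}

An average of ridge estimators fitted on subsamples behaves like one ridge estimator with a larger penalty \cite{LJB,PDK,DPK}. Patil and Du \cite{PD} made this precise for features $\Sigma^{1/2}z$, where $z$ has i.i.d.\ entries, and for i.i.d.\ responses with bounded moments. Their main result \cite[Theorem 1]{PD} states that generalized quadratic risks of the full ensemble are asymptotically constant along line segments in the plane of penalties and subsample aspect ratios. In later work \cite{DP}, they obtained equivalences for general features under an asymptotic freeness assumption. Three questions remain.

\begin{enumerate}[label=(\alph*),leftmargin=7mm]
\item \textbf{The strength of the equivalence.} These results compare one linear or quadratic functional at a time, in the limit. Are the estimators close in norm, for all responses at once, and at what rate?
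\item \textbf{The role of the design.} Freeness cannot be checked on one dataset. Which property of a fixed design causes the equivalence, and is that property necessary?
\item \textbf{The ends of the path.} The full ensemble averages over all subsamples, including the worst conditioned ones. Does the equivalence survive at zero penalty?
\end{enumerate}

\begin{table}[t]
\centering
\caption{Equivalence results for the full subsample ensemble.}
\medskip
\begin{tabular}{llllcc}
\toprule
 & Quantity compared & Design & Response & Rate & Converse\\
\midrule
\cite{DPK} & prediction risk & linear features & linear model & no & no\\
\cite{PD} & linear forms, risks & linear features & i.i.d., moments & no & no\\
\cite{DP} & linear forms, risks & asymptotically free & norm or moment bounds & no & no\\
This paper & estimator, in norm & fixed, arbitrary & arbitrary & yes & yes\\
\bottomrule
\end{tabular}
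\end{table}

\subsection{Summary of contributions}

\begin{enumerate}[label=(\arabic*),leftmargin=7mm]
\item \textbf{Norm equivalence.} Theorem~\ref{thm:main} bounds the distance between the ensemble and ridge in finite samples, with no distributional assumption and with zero penalty allowed. It controls all generalized risks simultaneously.
\item \textbf{Necessity.} Theorem~\ref{thm:converse} shows that the condition on the hat matrix is also necessary. When the leverage scores are unequal, Corollary~\ref{cor:weighted} identifies the weighted ridge estimator that takes the place of ordinary ridge.
\item \textbf{Random features, with the optimal rate.} Theorem~\ref{thm:rmt} strengthens \cite[Theorem 1]{PD} to uniform convergence in norm, under the same moment condition on the features and with none on the response. It gives matching upper and lower rates for Gaussian features.
\item \textbf{The range of validity.} Proposition~\ref{prop:fail} shows that the theorem of \cite{PD} needs a correction on the paths with zero penalty. Theorem~\ref{thm:rmt}(b) supplies it, with a sharp threshold.
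\end{enumerate}

\subsection{Related work}

\paragraph{Ensembles and ridge.} The closest works are \cite{PD} and \cite{DP}. The path equation \eqref{eq:path} below, with $h$ the normalized degrees of freedom, is from \cite{DP}. That paper also treats random and kernel features, non-diagonal weights and negative penalties. We do not consider the last two. Risk asymptotics for ensembles of M-estimators are derived in \cite{KPDTB}.

\paragraph{Sampling from a fixed design.} Under determinantal sampling the average subsample fit is exactly a ridge fit \cite{MDK,Rhee}. For independent row sampling, Niu et al.\ \cite{NLLM} describe the mean inverse covariance by a diagonal fixed point, similar to that in Corollary~\ref{cor:weighted}. They condition on a likely event and require the subsample size to exceed the effective dimension by a logarithmic factor. Here the two may be equal. The bias of subsampled least squares is studied in \cite{NGDL}. Entrywise conditions are known to determine the limiting spectrum of a randomly subsampled matrix \cite{AF,Kun}. For deterministic projections, the condition in \cite{Kun} is $\eps\le n^{-1/2+o(1)}$ in the notation below. Our bound is useful as soon as $\eps\to0$.

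\paragraph{Techniques.} Choosing a reference estimator so that the effect of one observation has mean zero is the coherent potential approximation of disordered systems \cite{Soven}. Expansions over self-avoiding paths are also classical there \cite{EKL}. We estimate such an expansion with the covariance formula for the discrete Skorokhod integral \cite{Privault}. Lemma~\ref{lem:inv} adapts the decomposition of the sphere used in \cite{RV}.

\section{Notation and preliminaries}\label{sec:prelim}

\paragraph{Ensemble estimators.} Let $X\in\R^{n\times p}$ have rows $x_i^\top$, let $y\in\R^n$, and put $K=XX^\top$. Any kernel matrix has this form. Fix $1\le k<n$ and set $q=k/n$. For $I\subset[n]$ with $|I|=k$, let
\[
\hb_I=(X_I^\top X_I+\lambda\,\Id)^{+}X_I^\top y_I,\qquad
\bar\beta=\E_k\hb_I,\qquad
\hb=(X^\top X+\mu\,\Id)^{-1}X^\top y,
\]
where $\E_k$ averages over all such $I$. Thus $\bar\beta$ is the full ensemble and $\hb$ is ridge on all the data. Our penalties are not normalized: $\lambda$ and $\mu$ correspond to $k\lambda$ and $n\bar\lambda$ in \cite{PD}.

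For $\mu>0$ we also use dual coefficients. Let $G=(K+\mu\,\Id)^{-1}$, let $G_I$ be $(K_{II}+\lambda\,\Id)^{-1}$ padded with zeros, and let $\bar G=\E_kG_I$. With $\ha=Gy$, $\ha_I=G_Iy$ and $\bar\alpha=\bar Gy$, each estimator is $X^\top$ times its dual vector.

\paragraph{Paths.} Given $\mu\ge0$ and $h\in(0,1)$, the path consists of the pairs $(k,\lambda)$ with
\begin{equation}\label{eq:path}
q\ge h,\qquad \lambda=\mu\,\frac{q-h}{1-h}.
\qquad\text{Put}\qquad \theta=\frac{h(1-q)}{q(1-h)}\in(0,1].
\end{equation}
Then $1/q=(1-\theta)+\theta/h$ and $\lambda/k=(1-\theta)\mu/n$. This is the segment of \cite{PD} with endpoint $\bar\psi=p/(hn)$. Every triple $(k,\lambda,\mu)$ with $0\le\lambda<q\mu$ arises from exactly one $h$.

We make two conventions. If $\mu=0$, then $X$ has full column rank and $q>h$. If $\lambda=0<\mu$, then every $K_{II}$ is invertible.

\paragraph{The hat matrix.} Define
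\[
H=X(X^\top X+\mu\,\Id)^{-1}X^\top,\qquad \Delta=H-h\,\Id,\qquad
\eps_i=\max_j|\Delta_{ij}|,\qquad \eps=\max_i\eps_i .
\]
The natural choice is $h=\tr H/n$. Then $\eps$ is small when the leverage scores $H_{ii}$ are nearly equal and the off-diagonal entries are small. The constants will depend on
\begin{equation}\label{eq:kappa}
\kappa=\min\Big\{1,\ 1-\theta+\theta\,\frac{\min_i(H-H^2)_{ii}}{h(1-h)}\Big\}.
\end{equation}
Our conventions give $\kappa>0$, and always $\kappa\ge1-\theta$.

\paragraph{The size of one subsample fit.} Let $r_I=y-X\hb_I$. Define $u_I\in\R^n$ by
\[
(u_I)_i=-(r_I)_i\quad(i\notin I),\qquad (u_I)_i=\frac{1-q}{q-h}(r_I)_i\quad(i\in I).
\]
For $\mu>0$ the second expression equals $(\mu-\lambda)(\ha_I)_i$, which we take as the definition when $q=h$. Set $\cU=(\E_k\|u_I\|^2)^{1/2}$. This combines the out-of-bag and in-bag errors of a single base estimator.

Unlabelled norms are Euclidean or operator norms, and $\|\beta\|_\mu^2=\|X\beta\|^2+\mu\|\beta\|^2$.

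\section{Norm equivalence for arbitrary designs}\label{sec:main}

\begin{theorem}[Norm equivalence]\label{thm:main}
There is an absolute constant $C$ such that, for every $X$, every $y$ and every point of the path \eqref{eq:path},
\[
\|\bar\beta-\hb\|_\mu\le \frac{C\,\eps}{q(1-h)\,\kappa^3}\,\big(\cU+\|y\|\big).
\]
If $\mu>0$, the same bound holds for $\mu\|\bar\alpha-\ha\|$.
\end{theorem}

The proof shows that $\E_k\|\hb_I-\hb\|_\mu^2\le\cU^2$. So averaging improves the bound for one subsample by a factor of order $\eps$. For the average $\hb_M$ of $M$ independent subsample fits, it follows that $\E\|\hb_M-\hb\|_\mu^2\le\|\bar\beta-\hb\|_\mu^2+\cU^2/M$.

The theorem applies to each $y$ separately, so the response may depend on the design in any way. For any matrix $L$ and vectors $b,\beta_0$, which may also depend on the data,
\begin{equation}\label{eq:risk}
\Big|\,\|L(\bar\beta-\beta_0)+b\|-\|L(\hb-\beta_0)+b\|\,\Big|\le\|L\|\,\|\bar\beta-\hb\|.
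\end{equation}
This covers every generalized risk of \cite{PD}. Any other Lipschitz function of the coefficients or fitted values is handled in the same way.

Away from the ridgeless endpoint, a bound on the diagonal of $K$ controls $\cU$.

\begin{corollary}[Bounded kernels]\label{cor:kernel}
Let $c>0$. Suppose $\lambda\ge c\mu>0$, $h\le1-c$ and $\max_iK_{ii}\le\mu/c$. Then, for every $y$,
\[
\|\bar\beta-\hb\|_\mu+\mu\|\bar\alpha-\ha\|\le C_c\,\eps\,\|y\|,
\]
where $C_c$ depends only on $c$.
\end{corollary}

No bound on $\|K\|$ is needed, so uncentered features and spiked kernels are allowed.

\section{Necessity of the condition on the hat matrix}\label{sec:converse}

The matrices that map $y$ to the fitted values of ridge and of the ensemble are $H$ and $\bar H=K\bar G$. We compare the two estimators through
\[
\cD_*=\mu\|\bar G-G\|,\qquad \cD=\|\bar H-H\|,\qquad \cD_F=n^{-1/2}\|\bar H-H\|_F .
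\]
These measure the worst-case difference in dual coefficients, the worst-case difference in fitted values, and the difference in fitted values when $y$ is white noise.

\begin{assumption}[Bounded design]\label{asm:bdd}
For some $c>0$ we have $\mu>0$, $c\le h\le q\le1-c$ and $\|K\|\le\mu/c$. Moreover $\lambda+\lambda_{\min}(K_{JJ})\ge c\mu$ whenever $|J|=k+1$.
\end{assumption}

The last condition is automatic if $\lambda\ge c\mu$.

\begin{theorem}[Two-sided bounds]\label{thm:converse}
Under Assumption~\ref{asm:bdd}, the following hold with $C$ depending only on $c$.
\begin{enumerate}[label=(\alph*),leftmargin=7mm]
\item $\cD_*\le C\eps$. Conversely, $\max_i|\Delta_{ii}|\le C\cD_*$ and $\eps^4\le C(\cD_*+1/n)$.
\item $\cD\le C\eps$. Conversely, $\max_i\Delta_{ii}\le C(\cD+1/n)$.
\item Suppose also that $\lambda\ge c\mu$ and $h=\tr H/n$, and let $\bar\eps=n^{-1}\sum_i\eps_i$. Then $\cD_F\le C\bar\eps^{\,1/3}$ and $\bar\eps^{\,4}\le C(\cD_F+1/n)$.
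\end{enumerate}
\end{theorem}

Hence, as $n\to\infty$ with $c$ fixed,
\[
\cD_*\to0\iff\eps\to0,\qquad\text{and, in the setting of (c),}\qquad \cD_F\to0\iff\bar\eps\to0 .
\]
The right-hand conditions do not involve $k$. So equivalence at one interior point of a path implies equivalence at every interior point. Part (a) also shows that the linear dependence on $\eps$ in Theorem~\ref{thm:main} is optimal.

If $K\succeq c\mu\,\Id$, then $\cD$ and $\cD_*$ are comparable, and (a) applies to fitted values too. In general fitted values call for an averaged statement such as (c): one zero row forces $\eps\ge h$, yet contributes nothing to any fit.

When the leverage scores are unequal, the ensemble is a weighted ridge estimator.

\begin{corollary}[Unequal leverage]\label{cor:weighted}
Let $\lambda>0$, $c\le q\le1-c$ and $\max_iK_{ii}\le\lambda/c$. There is a unique $\Lambda=\diag(\tau_1,\dots,\tau_n)\succ0$ such that $G_\Lambda=(K+\lambda\,\Id+\Lambda)^{-1}$ satisfies $\tau_i(G_\Lambda)_{ii}=1-q$ for all $i$. Put
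\[
\widetilde\beta=\arg\min_\beta\ \sum_i\frac{(y_i-x_i^\top\beta)^2}{\lambda+\tau_i}+\|\beta\|^2,\qquad
\widetilde\eps=\max_{i\ne j}\sqrt{\tau_i\tau_j}\,|(G_\Lambda)_{ij}| .
\]
Then $\|\bar\beta-\widetilde\beta\|_\lambda\le C_c\,\widetilde\eps\,\|y\|$ and $\lambda\|\bar G-G_\Lambda\|\le C_c\,\widetilde\eps$. If also $\|K\|\le\lambda/c$, then $\widetilde\eps^{\,4}\le C_c(\lambda\|\bar G-G_\Lambda\|+1/n)$.
\end{corollary}

The weights are chosen so that all observations have equal leverage in the rescaled problem. This gives a precise form, for ridge, to Grandvalet's observation that bagging equalizes influence \cite{Gr}.

\section{Implications for random designs}\label{sec:random}

\begin{assumption}[Linear features]\label{asm:rmt}
We have $X=Z\Sigma^{1/2}$ and $p/n\to\phi\in(0,\infty)$. The matrix $Z$ is the leading $n\times p$ block of an array of i.i.d.\ copies of $z$, where $\E z=0$, $\E z^2=1$ and $\E|z|^{4+\nu}<\infty$ for some $\nu>0$. The matrix $\Sigma$ is deterministic, with eigenvalues in a fixed compact subset of $(0,\infty)$.
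\end{assumption}

For the point of the path with subsample size $k$, let
\[
\cR_k=\sup_{y\ne0}\frac{\|\bar\beta-\hb\|}{\|y\|/\sqrt n}.
\]

\begin{theorem}[Uniform equivalence and its rate]\label{thm:rmt}
Suppose Assumption~\ref{asm:rmt} holds, and fix $c>0$.
\begin{enumerate}[label=(\alph*),leftmargin=7mm]
\item Let $\mu/n\in[c,1/c]$ be deterministic, and let $h-\tr H/n\to0$ almost surely. Then $\max_{hn\le k<n}\cR_k\to0$ almost surely.
\item Let $\mu=0$, $h=p/n$ and $\phi<q_0<1$. If every atom of $z$ has mass less than $q_0$, then $\max_{q_0n\le k<n}\cR_k\to0$ almost surely.
\item If $z$ is sub-Gaussian and $h=\tr H/n$, the maxima in (a) and (b) are $O(\sqrt{\log n/n})$ almost surely. If $z$ is Gaussian, then in (a), for some $c'>0$,
\[
\P\Big(\min_{hn\le k\le(1-c)n}\cR_k\ge c'\sqrt{\log n/n}\Big)\to1 .
\]
\end{enumerate}
\end{theorem}

Part (a) includes the population paths of \cite{PD} with $\max(\phi,1)<\bar\psi<\infty$. For those paths $\mu/n$ is bounded above and below, and $\tr H/n\to\phi/\bar\psi$ by the Stieltjes transform limit in \cite[Appendix B]{PD}. The value of $h$ that \eqref{eq:path} assigns to a point with $\psi>\phi$ has the same limit. Their moment assumption makes $\|y\|^2/n$ almost surely bounded. By \eqref{eq:risk}, part (a) therefore implies their Theorem 1, their Proposition 2, and the full-ensemble case of their Theorem 3 on these paths.

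The remaining nontrivial finite paths have $\phi<\bar\psi\le1$ and zero penalty throughout. The theorems of \cite{PD} are stated for these as well, but cannot hold there in that generality.

\begin{proposition}[Failure at zero penalty]\label{prop:fail}
Let $\lambda=\mu=0$, $\Sigma=\Id$ and $\phi<1$, and let $y\sim N(0,\Id)$ be independent of $X$.
\begin{enumerate}[label=(\alph*),leftmargin=7mm]
\item If $z$ is Gaussian and $k=p$, every coordinate of $\bar\beta$ is exactly standard Cauchy. Every coordinate of $\hb$ tends to zero in probability.
\item Let $\phi\le q_0<a<1$, $p=\lfloor\phi n\rfloor$ and $k=\lfloor q_0n\rfloor$. There is a bounded symmetric law for $z$, with largest atom $a$, such that $\|\hb\|=O_\P(1)$ and
$\inf_{T>0}\limsup_n\P(\|\bar\beta\|>T)>0$.
\end{enumerate}
\end{proposition}

So the equivalence fails at $\bar\psi=1$, and the threshold on atoms in Theorem~\ref{thm:rmt}(b) cannot be raised.

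Independence of the coordinates of a feature vector is not essential.

\begin{corollary}[Lipschitz features]\label{cor:lip}
Let $x_i=\Phi(g_i)$, where the $g_i$ are independent standard Gaussian vectors and $\Phi$ is $(1/c)$-Lipschitz. Suppose $p\le n/c$, $\|\E x_1\|^2\le n/c$ and $X\ne0$ almost surely. Let $\mu/n\in[c,1/c]$ be deterministic and $h=\tr H/n$. Then $\cR_k=O_\P(\sqrt{\log n/n})$, uniformly over the points of the path with $\lambda\ge c\mu$.
\end{corollary}

This includes random-feature networks of any fixed depth with Lipschitz activations, conditionally on weight matrices of bounded norm.

\section{Discussion}

\paragraph{Other resampling schemes.} The proof of Theorem~\ref{thm:main} also covers i.i.d.\ nonconstant weights $w_i\ge0$, such as those of the Poisson bootstrap. Let $\hb_w$ minimize $\sum_iw_i(y_i-x_i^\top\beta)^2+\mu\|\beta\|^2$, with $\mu>0$. Suppose $h\in(0,1)$ makes $T_i=(w_i-1)/(1+h(w_i-1))$ centered, and put $\sigma^2=\E T_i^2$. Since $-1/(1-h)\le T_i<1/h$, we have $\theta:=\sigma^2h(1-h)<1$.

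The vector $u_i=(w_i-1)(y_i-x_i^\top\hb_w)$ satisfies \eqref{eq:fixed} below with $t_i=T_i/\sigma$. Steps 2 to 4 of Appendix~\ref{app:main} then apply with $\eta=\eps/(h(1-h))$. Lemma~\ref{lem:slice} is not needed, because $\E W_m=0$. The result is $\|\E\hb_w-\hb\|_\mu\le C\eta\kappa^{-3}(\E\|u\|^2)^{1/2}$.

\paragraph{What remains open.} For off-diagonal entries, the exponents $1$ and $4$ in Theorem~\ref{thm:converse}(a) do not match. The converse assumes a bound on $\|K\|$, which Corollary~\ref{cor:kernel} does not need. We have not optimized the power of $\kappa$, and we do not treat an atom of mass exactly $q_0$.

\appendix

\section{Proofs of results in Section~\ref{sec:main}}\label{app:main}

In this appendix $C$ and $c_0$ are absolute constants. We write $\circ$ for the entrywise product of vectors.

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1: an exact equation.} Write $u=u_I$ and $r=y-X\hb$. If $\mu>0$, then $u+r_I=\mu\ha_I$. If $\mu=0$, then $u+r_I$ is a multiple of the restriction of $r_I$ to $I$. In both cases $X^\top(u+r_I)=\mu\hb_I$. Subtracting $X^\top r=\mu\hb$ gives
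\[
\hb_I-\hb=(X^\top X+\mu\,\Id)^{-1}X^\top u,\qquad r_I=r-Hu .
\]
For $\mu>0$ it follows that $\mu(\ha_I-\ha)=(\Id-H)u$. Since $0\preceq H\preceq\Id$, both quantities in the theorem are at most $\|\E_ku\|$. Likewise $\|\hb_I-\hb\|_\mu\le\|u\|$.

Next, $r-\Delta u=r_I+hu$. Its $i$th entry is $\frac{q(1-h)}{1-q}u_i$ for $i\in I$, and $-(1-h)u_i$ for $i\notin I$. Put
\[
\xi_i=\mathbf 1\{i\in I\},\qquad t_i=\frac{\xi_i-q}{\sqrt{q(1-q)}},\qquad \sigma^2=\frac{1-q}{q(1-h)^2}=\frac{\theta}{h(1-h)},\qquad B=\sigma\Delta .
\]
Then
\begin{equation}\label{eq:fixed}
u=t\circ(\sigma r-Bu).
\end{equation}

\paragraph{Step 2: parameters.} Let $\eta=\eps/(q(1-h))$, $b=\max_{ij}|B_{ij}|=\sigma\eps$ and $\gamma=\max_i(B^2)_{ii}$. Since $h\le q$ and $\|\Delta\|\le1$,
\[
b\le\eta,\qquad b\|B\|\le\sigma b\le\eta,\qquad \gamma\le nb^2 .
\]
The identity $(\Delta^2)_{ii}=h(1-h)+(1-2h)\Delta_{ii}-(H-H^2)_{ii}$ gives $\gamma\le1-\kappa+\eta$.

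If $\eta>\kappa^3/8$, the theorem follows from $\|\E_ku\|\le\cU$. If $\eta=0$, then $\E_ku=0$ by \eqref{eq:fixed}. So assume $0<\eta\le\kappa^3/8$. Then $\gamma\le1-\kappa/2$.

\paragraph{Step 3: telescoping.} Fix a unit vector $a$. Let $V_m,W_m,Y_m,R,\rho$ be as in Lemma~\ref{lem:chaos}, with the $t_i$ there coming from independent Bernoulli$(q)$ variables $\xi_i$. The vectors $V_m,W_m,Y_m$ are polynomials in $t$, so we may evaluate them at any subset $I$.

By definition $t\circ V_m=W_m+t\circ t\circ Y_m$. Using \eqref{eq:fixed} twice and the symmetry of $B$,
\[
\langle u,V_m\rangle=\langle\sigma r-Bu,\,t\circ V_m\rangle
=\sigma\langle r,W_m\rangle+\langle u,V_{m+1}\rangle+\langle u,t\circ Y_m\rangle .
\]
Summing over $0\le m<R$ gives
\begin{equation}\label{eq:tele}
\langle u,a\rangle=\sigma\sum_{m<R}\langle r,W_m\rangle+\langle u,V_R\rangle+\sum_{m<R}\langle u,t\circ Y_m\rangle .
\end{equation}

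\paragraph{Step 4: averaging.} We have $\E_kW_0=0$ and $Y_0=0$. For $1\le m<R$, apply Lemma~\ref{lem:slice} to each coordinate, and then Lemma~\ref{lem:chaos} and $\gamma\le nb^2$. This gives
\[
\|\E_kW_m\|\le Cb\,m^{3/2}\rho^m,\qquad
(\E_k\|t\circ Y_m\|^2)^{1/2}\le Cb\,m^2\rho^m,\qquad
(\E_k\|V_R\|^2)^{1/2}\le CR\rho^R .
\]
Now $\rho\le e^{-\kappa/8}$, so $\sum_mm^2\rho^m\le C\kappa^{-3}$. Since $R^{3/2}>\kappa/(8\eta)$,
\[
R\rho^R\le CR(\kappa R)^{-4}\le C\eta^2\kappa^{-6}\le C\eta\kappa^{-3}.
\]
Take $\E_k$ in \eqref{eq:tele}, and use Cauchy--Schwarz and $\|r\|\le\|y\|$. We obtain $|\langle\E_ku,a\rangle|\le C\eta\kappa^{-3}(\|y\|+\cU)$. The supremum over $a$ completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:kernel}}

We have $q\ge\lambda/\mu\ge c$ and $\kappa\ge1-\theta=\lambda/(q\mu)\ge c$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:U}(i). \qed

\subsection{Technical lemmas}

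Let $t_1,\dots,t_n$ be i.i.d.\ with mean $0$ and variance $1$. A multilinear polynomial $f$ in $t$ can be written as $f=E_if+t_i\partial_if$, where neither $E_if$ nor $\partial_if$ involves $t_i$. Write $\|f\|_{L^2}=(\E\|f\|^2)^{1/2}$, for scalar or vector $f$. The monomials are orthonormal. So if $f$ is homogeneous of degree $m$, then $\sum_j\|\partial_jf\|_{L^2}^2=m\|f\|_{L^2}^2$.

\begin{lemma}[Self-avoiding expansion]\label{lem:chaos}
Let $B$ be symmetric, $b=\max_{ij}|B_{ij}|$ and $\gamma=\max_i(B^2)_{ii}$. Suppose $0<\kappa\le1$, $0<\eta\le\kappa^3/8$, $b\|B\|\le\eta$ and $\gamma\le1-\kappa/2$. Let $\rho=\sqrt{1-\kappa/4}$, and let $R$ be the least integer with $\eta R^{3/2}>\kappa/8$. For a unit vector $a$, define
\[
V_0=a,\qquad W_{m,i}=t_iE_iV_{m,i},\qquad Y_{m,i}=\partial_iV_{m,i},\qquad V_{m+1}=-BW_m .
\]
Then, for $1\le m\le R$,
\[
\|W_m\|_{L^2}\le\|V_m\|_{L^2}\le\sqrt\gamma\,\rho^{m-1},\qquad \|t\circ Y_m\|_{L^2}\le b\,m\,\rho^{m-2}.
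\]
\end{lemma}

\begin{proof}
All norms of polynomials in this proof are $L^2$ norms. The vector $V_m$ is multilinear and homogeneous of degree $m$. Put $\omega_m=\|V_m\|$.

Let $F=(F_1,\dots,F_n)$ be multilinear and homogeneous of degree $m$, and put $\widetilde F_i=t_iE_iF_i$. Then $\E\widetilde F_i^2\le\|F_i\|^2$. For $i\ne j$, integrating out $t_i$ and $t_j$ gives
\begin{equation}\label{eq:cov}
|\E\widetilde F_i\widetilde F_j|=|\E(\partial_jE_iF_i)(\partial_iE_jF_j)|\le\|\partial_jF_i\|\,\|\partial_iF_j\|.
\end{equation}
By Cauchy--Schwarz, for any numbers with $|c_l|\le b$,
\begin{equation}\label{eq:lin}
\Big\|\sum_lc_l\widetilde F_l\Big\|^2\le b^2(m+1)\|F\|^2 .
\end{equation}

We first bound derivatives. We have
\[
-\partial_jV_{m+1,i}=B_{ij}E_jV_{m,j}+\sum_{l\ne j}B_{il}\,t_lE_l\partial_jV_{m,l}.
\]
Apply \eqref{eq:lin} to $F=\partial_jV_m$, which has degree $m-1$ and vanishes if $m=0$. This gives
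\[
\|\partial_jV_{m+1,i}\|^2\le b^2\big(\|V_{m,j}\|+\sqrt m\,\|\partial_jV_m\|\big)^2\le b^2(m+1)\big(\|V_{m,j}\|^2+\|\partial_jV_m\|^2\big).
\]
The right side does not depend on $i$. Summing over $j$ and shifting $m$, we obtain for $m\ge1$
\begin{equation}\label{eq:key}
\sum_j\max_i\|\partial_jV_{m,i}\|^2\le b^2m^2\omega_{m-1}^2 .
\end{equation}
In particular $\|t\circ Y_m\|=\|Y_m\|\le bm\,\omega_{m-1}$.

We next bound $\omega_m$. Note that $\sum_i(B^2)_{ij}^2=(B^4)_{jj}\le\gamma\|B\|^2$. By \eqref{eq:cov}, Cauchy--Schwarz and \eqref{eq:key}, for $m\ge1$,
\begin{align*}
\omega_{m+1}^2=\sum_{i,j}(B^2)_{ij}\,\E W_{m,i}W_{m,j}
&\le\gamma\omega_m^2+\Big(\sum_{i,j}(B^2)_{ij}^2\|\partial_jV_{m,i}\|^2\Big)^{1/2}\Big(\sum_{i,j}\|\partial_iV_{m,j}\|^2\Big)^{1/2}\\
&\le\gamma\omega_m^2+\sqrt\gamma\,\eta\,m^{3/2}\omega_{m-1}\omega_m .
\end{align*}
Also $\omega_0=1$ and $\omega_1^2\le\gamma$. Let $1\le m<R$, and suppose $\omega_m\le\sqrt\gamma\rho^{m-1}$ and $\omega_{m-1}\le\rho^{m-2}$. Since $\eta m^{3/2}\le\kappa/8$ and $\rho\ge1/2$,
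\[
\omega_{m+1}^2\le\gamma\rho^{2m-2}\big(\gamma+\eta m^{3/2}/\rho\big)\le\gamma\rho^{2m-2}(1-\kappa/4)=\gamma\rho^{2m}.
\]
Induction proves the lemma.
\end{proof}

\begin{lemma}[From Bernoulli sampling to fixed subsample size]\label{lem:slice}
Let the $\xi_i$ be independent Bernoulli$(k/n)$ variables, and let $f$ be a multilinear polynomial of degree at most $d$ in their standardizations $t_i$, where $d\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item $\E_kf^2\le Cd^2\|f\|_{L^2}^2$.
\item If $f$ is homogeneous of degree $d$ and all its monomials contain a fixed variable $t_i$, then $|\E_kf|\le Cd^{3/2}n^{-1/2}\|f\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N=\sum_i\xi_i$ and $s=\sqrt{nq(1-q)}$, so that $s^2\le\min(k,n-k)$. Stirling's formula gives $\P(N=k)\ge c_0/s$. The ratio $\P(N=k+j+1)/\P(N=k+j)$ equals $(1-\frac j{n-k})/(1+\frac{j+1}k)$. Hence, after decreasing $c_0$, we have $\P(N=l)\ge c_0/s$ for all integers $l\in[k,k+s]$. If $s\le32d^2$, the bound at $l=k$ proves (i).

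Suppose $s>32d^2$. The function $P(l)=\E[f^2\mid N=l]$ is a polynomial in $l$ of degree at most $2d$. Let $\pi$ be the maximum of $|P|$ on the real interval $[k,k+s]$. Markov's inequality for polynomials gives $|P'|\le8d^2\pi/s$ there. So $|P|\ge\pi/2$ on a subinterval of length $s/(16d^2)$, which contains at least $s/(32d^2)$ integers. Since $P\ge0$ on $\{0,\dots,n\}$, we get $\E f^2\ge c_0\pi/(64d^2)\ge c_0P(k)/(64d^2)$.

(ii) Let $f^{\rm sym}$ be the average of $f$ over permutations of the variables. It equals $\E_kf$ on $\{N=k\}$. At most $\binom{n-1}{d-1}$ coefficients of $f$ are nonzero, so Cauchy--Schwarz gives $\|f^{\rm sym}\|_{L^2}^2\le(d/n)\|f\|_{L^2}^2$. Apply (i) to $f^{\rm sym}$.
\end{proof}

\begin{lemma}[Bounds on $\cU$]\label{lem:U}
Let $\mu>0$.
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item If $\lambda>0$, then $\E_k\sum_{i\notin I}(r_I)_i^2\le(1+\max_iK_{ii}/\lambda)^2\|y\|^2$, and $\cU\le(1+(\mu+\max_iK_{ii})/\lambda)\|y\|$.
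\item If $\lambda+\lambda_{\min}(K_{II})\ge\ell>0$ for all $I$, then $\cU\le(1+(\mu+\|K\|)/\ell)\|y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $u_I$ on $I$ has norm at most $\mu\|\ha_I\|$. Part (ii) follows from $\|\ha_I\|\le\|y\|/\ell$ and $r_I=y-K\ha_I$.

For (i), let $i\notin I$ and $J=I\cup\{i\}$, and use the penalty $\lambda$ on $J$. Block inversion gives $(r_I)_i=(\ha_J)_i/(G_J)_{ii}$ and $1/(G_J)_{ii}\le K_{ii}+\lambda$. Finally,
\[
\E_k\sum_{i\notin I}(\ha_{I\cup\{i\}})_i^2=\frac{n-k}{k+1}\,\E_{k+1}\|\ha_J\|^2\le\frac{n-k}{k+1}\cdot\frac{k+1}{n}\cdot\frac{\|y\|^2}{\lambda^2}.\qedhere
\]
\end{proof}

\section{Proofs of results in Section~\ref{sec:converse}}

Constants in this appendix depend only on $c$.

\subsection{Proof of Theorem~\ref{thm:converse}}

Rescale $X$ so that $\mu=1$. Then $G=\Id-H$. Put
\[
A=K+\lambda\,\Id,\quad \tau=1-\lambda=\frac{1-q}{1-h},\quad s=\frac q{1-h},\quad F=\bar G-G,\quad D=KF=\bar H-H,
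\]
and let $d_i$ be the norm of the $i$th row of $D$. Both $\tau$ and $s$ are bounded above and below, and $\cD\le C\cD_*\le C$.

\paragraph{Upper bounds.} Lemma~\ref{lem:U}(ii) gives $\cU\le C\|y\|$. Also $(H-H^2)_{ii}\ge(1-\|H\|)(h-\eps)$. So $\kappa\ge1/C$ when $\eps\le c/2$, and Theorem~\ref{thm:main} gives $\cD_*\le C\eps$. For $\eps>c/2$ this is trivial. The upper bounds in (a) and (b) follow.

For (c), fix $\delta>0$. Set to zero the rows and columns of $\Delta$ with $\eps_i>\delta$, and call the result $\Delta'$. There are $N\le n\bar\eps/\delta$ such indices. The matrix $H'=h\,\Id+\Delta'$ satisfies $0\preceq H'\preceq\max(\|H\|,h)\Id$. It is therefore the hat matrix of $K'=H'(\Id-H')^{-1}$, which has bounded norm. By the bound just proved, $\|\bar H'-H'\|\le C\delta$.

The matrices $H'-H$ and $K'-K$ have rank at most $2N$. So for each $I$, the matrix $KG_I-K'G_I'$ has rank at most $4N$ and bounded norm. Hence $\cD_F\le C(\delta+\sqrt{\bar\eps/\delta})$. Take $\delta=\bar\eps^{\,1/3}$; the case $\bar\eps=0$ follows from (b).

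\paragraph{The diagonal.} We have $(AG_I)_{ii}=\xi_i$, so $(A\bar G)_{ii}=q$. Also $AG=\Id-\tau G$, so $(AG)_{ii}=q+\tau\Delta_{ii}$. Therefore
\begin{equation}\label{eq:diag}
(AF)_{ii}=D_{ii}+\lambda F_{ii}=-\tau\Delta_{ii}.
\end{equation}
This proves $\max_i|\Delta_{ii}|\le C\cD_*$. The remaining claims are trivial for bounded $n$, so assume $n$ is large.

\paragraph{Schur complements.} For $|J|\le k$, let $\Gamma^J=A-AG_JA$, where $G_J$ is $A_{JJ}^{-1}$ padded with zeros. Then $0\preceq\Gamma^J\preceq A$. For $i\notin J$, the number $S_i^J=\Gamma^J_{ii}$ equals $1/(G_{J\cup\{i\}})_{ii}$ and lies in $[c,C]$. For $|J|<k$ and $l\notin J\cup\{i\}$,
\begin{equation}\label{eq:schur}
S_i^J-S_i^{J\cup\{l\}}=(\Gamma^J_{il})^2/S_l^J,\qquad \sum_l(\Gamma^J_{il})^2\le C .
\end{equation}
So adding to $J$ a uniform element of a pool of at least $cn/2$ indices changes $S_i^J$ by $O(1/n)$ in mean. We refer to this as stability.

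Let $S=S_i^J$, where $J$ is a uniform $(k-1)$-subset of $[n]\setminus\{i\}$, and define
\[
\chi_i=\E\Big[\frac Ss+\frac sS-2\Big]=\E\frac{(S-s)^2}{sS}\ge0 .
\]
We compute the two means. First, $\bar G_{ii}=q\,\E[1/S]$. Second, $\Gamma^I_{ii}=0$ for $i\in I$, so stability gives $(A-A\bar GA)_{ii}=(1-q)\E S+O(1/n)$. Moreover $A-AGA=\tau\,\Id-\tau^2G$, and \eqref{eq:diag} gives $(AFA)_{ii}=(DA)_{ii}-\lambda\tau\Delta_{ii}$. Using $(1-q)s=\tau q$, we find
\[
\E\frac sS=1+\frac{F_{ii}-\Delta_{ii}}{1-h},\qquad
\E\frac Ss=1+\frac{\Delta_{ii}}q-\frac{(DA)_{ii}}{\tau q}+O(1/n).
\]
Adding these and using \eqref{eq:diag} gives
\begin{equation}\label{eq:chi1}
\chi_i\le C(\cD_*+1/n).
\end{equation}
Alternatively, multiply the sum by $q-h=\lambda(1-h)$ and use $\lambda(F_{ii}-\Delta_{ii})=-D_{ii}-\Delta_{ii}$. This eliminates $F_{ii}$:
\begin{equation}\label{eq:chi2}
(q-h)\chi_i+\frac hq\Delta_{ii}=-D_{ii}-\frac{q-h}{\tau q}(DA)_{ii}+O(1/n)\le C(d_i+1/n).
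\end{equation}
Since $\chi_i\ge0$ and $d_i\le\cD$, this proves the lower bound in (b).

\paragraph{From $\chi_i$ to the entries of $H$.} We claim that
\begin{equation}\label{eq:entries}
\eps_i^4\le C(\chi_i+d_i+1/n).
\end{equation}
We have $\E|S-s|\le C\sqrt{\chi_i}$. On the diagonal, $\bar H_{ii}=q-\lambda\bar G_{ii}=h+(q-h)(1-\E[s/S])$. So $|\bar H_{ii}-h|\le C\sqrt{\chi_i}$.

Fix $j\ne i$, and let $J_m$ be a uniform $m$-subset of $[n]\setminus\{i,j\}$. The events $j\in J$ and $j\notin J$ have probability bounded below. Conditioning on them shows that $\E S_i^{J_{k-2}\cup\{j\}}$ and $\E S_i^{J_{k-1}}$ are within $C\sqrt{\chi_i}$ of $s$. By stability, for $m\in\{k-2,k-1\}$, both $\E S_i^{J_m}$ and $\E S_i^{J_m\cup\{j\}}$ are within $C(\sqrt{\chi_i}+1/n)$ of $s$. Then \eqref{eq:schur} gives
\[
\E(\Gamma_{ij}^{J_m})^2\le C(\sqrt{\chi_i}+1/n).
\]
The entry $(KG_I)_{ij}$ vanishes if $j\notin I$. For $j\in I$, put $J'=I\setminus\{i,j\}$. By block inversion the entry equals $\Gamma_{ij}^{J'}/S_j^{J'}$ if $i\notin I$, and $\lambda\Gamma_{ij}^{J'}/(S_j^{J'}S_i^{J'\cup\{j\}})$ if $i\in I$. Hence $|\bar H_{ij}|\le C(\chi_i^{1/4}+n^{-1/2})$. Since $|H_{ij}-\bar H_{ij}|\le d_i$ for all $j$, and $d_i,\chi_i\le C$, we obtain \eqref{eq:entries}.

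Combining \eqref{eq:chi1} and \eqref{eq:entries} finishes (a). In (c) we have $\sum_i\Delta_{ii}=0$, $q-h\ge c^2$ and $n^{-1}\sum_id_i\le\cD_F$. Average \eqref{eq:chi2} and \eqref{eq:entries} over $i$, and apply Jensen's inequality. \qed

\subsection{Proof of Corollary~\ref{cor:weighted}}

Let $A=K+\lambda\,\Id$. With $\tau_i=e^{v_i}$, the equations say that $v$ is a critical point of
\[
f(v)=\log\det(A+\Lambda)-(1-q)\sum_iv_i .
\]
The expansion $\det(A+\Lambda)=\sum_{J\subset[n]}\det(A_{J^cJ^c})\prod_{i\in J}e^{v_i}$ has positive coefficients. So $f$ is strictly convex, and $f(v)-\min(q,1-q)\|v\|_1$ is bounded below. Hence $\Lambda$ exists and is unique. The bounds $(A_{ii}+\tau_i)^{-1}\le(G_\Lambda)_{ii}\le(\lambda+\tau_i)^{-1}$ give $\lambda/C\le\tau_i\le C\lambda$.

Apply Theorem~\ref{thm:main} with $\mu=1$ and $h=q$ to
\[
X'=\Lambda^{-1/2}[X,\sqrt\lambda\,\Id],\qquad y'=\Lambda^{-1/2}y .
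\]
This is a ridgeless endpoint. The first $p$ coordinates of the subsample fit and of the full fit are $\hb_I$ and $\widetilde\beta$. The hat matrix is $H'=\Id-\Lambda^{1/2}G_\Lambda\Lambda^{1/2}$. Its diagonal entries equal $q$, so its value of $\eps$ is $\widetilde\eps$.

Since $X'X'^\top\succeq\Id/C$, we have $H'\succeq\Id/C$, and so $\kappa\ge1/C$. The vector $u_I$ equals $\Lambda^{1/2}\ha_I$ on $I$ and $-\Lambda^{-1/2}r_I$ off $I$. By Lemma~\ref{lem:U}(i), $\cU\le C\|y\|/\sqrt\lambda$.

Let $(\delta,\delta')\in\R^p\times\R^n$ be the difference between the ensemble and the full fit. Theorem~\ref{thm:main} bounds $\|\delta\|$, $\|\delta'\|$, $\|\Lambda^{-1/2}(X\delta+\sqrt\lambda\,\delta')\|$ and $\|\Lambda^{1/2}(\bar G-G_\Lambda)y\|$ by $C\widetilde\eps\,\|y\|/\sqrt\lambda$. This gives both upper bounds. The last claim is Theorem~\ref{thm:converse}(a) for $X'$. \qed

\section{Proofs of results in Section~\ref{sec:random}}

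Constants here may depend on all fixed parameters. We use four published results.
\begin{itemize}[leftmargin=5mm]
\item Under Assumption~\ref{asm:rmt}, $\|Z\|/\sqrt n\to1+\sqrt\phi$ almost surely \cite[Chapter 5]{BS}.
\item If $w$ has i.i.d.\ entries of mean $0$ and variance $1$, $N\succeq0$ and $m\ge2$, then \cite[Lemma B.26]{BS}
\begin{equation}\label{eq:BS}
\E|w^\top Nw-\tr N|^m\le C_m\big\{(\E w_1^4\,\tr N^2)^{m/2}+\E|w_1|^{2m}\tr N^m\big\}.
\end{equation}
\item Let $w$ be centered. If it has independent uniformly sub-Gaussian entries \cite{RVHW}, or is a Lipschitz image of a standard Gaussian vector \cite{Ad}, then
\begin{equation}\label{eq:HW}
\P(|w^\top Nw-\E w^\top Nw|>x)\le2\exp\{-c_0\min(x^2/\|N\|_F^2,\,x/\|N\|)\},
\end{equation}
where $c_0$ depends only on the sub-Gaussian or Lipschitz constant.
\item If $U,U'$ are independent centered Gaussian vectors with the same covariance and positive variances, then every fixed convex combination of the ratios $U_l/U'_l$ is standard Cauchy \cite{PM}.
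\end{itemize}

\subsection{Proof of Theorem~\ref{thm:rmt}}

\paragraph{Part (a).} Almost surely, for large $n$, we have $\|K\|\le Cn$ and $\tr K\ge n^2/C$. So for some $c_1>0$,
\[
\|H\|\le1-c_1,\qquad c_1\le\tr H/n\le(1-c_1)\min(1,p/n).
\]
Put $q_1=(1-c_1/2)\min(1,\phi)$. Then $q_1-h$ is eventually bounded below. If $|J|\le q_1n$, Lemma~\ref{lem:inv}(i) gives $\lambda_{\min}(K_{JJ})\ge n/C$. If $k+1>q_1n$, then \eqref{eq:path} gives $\lambda\ge n/C$. Hence, simultaneously for all $k\ge hn$,
\begin{equation}\label{eq:unif}
\lambda+\lambda_{\min}(K_{JJ})\ge n/C\qquad\text{whenever }|J|\le k+1 .
\end{equation}
Lemma~\ref{lem:U}(ii) gives $\cU\le C\|y\|$. Lemma~\ref{lem:entry} gives $\eps\to0$. Then $(H-H^2)_{ii}\ge c_1(h-\eps)$ bounds $\kappa$ from below. Theorem~\ref{thm:main} yields $\cR_k\le C\eps$, uniformly in $k$.

\paragraph{Part (b).} Here $q-h$ and $\kappa\ge1-\theta$ are bounded below. By Lemma~\ref{lem:inv}(ii), $X$ and all the $X_I$ have least singular value at least $\sqrt n/C$. So $\|r_I\|\le C\|y\|$ and $\cU\le C\|y\|$. Theorem~\ref{thm:main} and Lemma~\ref{lem:entry} give $\cR_k\le C\eps\to0$.

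\paragraph{Part (c).} The upper bound follows from the rate in Lemma~\ref{lem:entry}. For the lower bound, \eqref{eq:unif} verifies Assumption~\ref{asm:bdd}, and $\cD\le C\cR_k$. By Theorem~\ref{thm:converse}(b), it suffices to show that $\max_iH_{ii}-h\ge c'\sqrt{\log n/n}$ with probability tending to one.

Let $s_*=\tr\Sigma(X^\top X+\mu\,\Id)^{-1}$, so that $s_*\le C$. Deleting $m$ rows changes $s_*$ by at most $Cm/n$, since the inverse changes by a matrix of rank at most $m$. The block formula \eqref{eq:block} and \eqref{eq:HW} give $\E|H_{ii}-s_*/(1+s_*)|\le Cn^{-1/2}$. So $h=s_*/(1+s_*)+O_\P(n^{-1/2})$.

Now delete the first $m=\lfloor n^{1/4}\rfloor$ rows, and form $N$ and $Q$ as in \eqref{eq:block}. By Schur complementation, for $i\le m$,
\[
\frac1{1-H_{ii}}\ge1+Q_{ii}-\sum_{j\le m,\,j\ne i}Q_{ij}^2 .
\]
By \eqref{eq:HW}, the last sum is $O_\P(m\log n/n)=o_\P(n^{-1/2})$, uniformly in $i$.

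With probability tending to one, all eigenvalues of $N$ are of order $1/n$. Given such an $N$, the $Q_{ii}$ are i.i.d.\ weighted sums of $\chi^2_1$ variables, with mean $\tr N$ and variance of order $1/n$. By the Berry--Esseen theorem, each exceeds its mean by $\frac12\sqrt{\log n}$ standard deviations with probability at least $n^{-1/7}$. Since $mn^{-1/7}\to\infty$, one of them does so with probability tending to one. As $\tr N=s_*+O(m/n)$, the claim follows. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}

\paragraph{Part (a).} Fix a coordinate $j$, and condition on the columns of $X$ other than the $j$th column $X_{\cdot j}$. For each $I$, choose a unit vector $v_I$ supported on $I$ and orthogonal to those $p-1$ columns. From $X_I\hb_I=y_I$ we get
\[
(\hb_I)_j=\langle v_I,y\rangle/\langle v_I,X_{\cdot j}\rangle .
\]
As $I$ varies, the numerators and the denominators form independent Gaussian vectors with the same covariance. So $\bar\beta_j$ is standard Cauchy by \cite{PM}. On the other hand, $\hb_j$ has mean zero and variance $1/(n-p-1)$.

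\paragraph{Part (b).} Rescaling $z$ rescales all the estimators, so we ignore its variance. Choose $n_m\to\infty$ so fast that the numbers $\pi_m=1/(n_m\lfloor\phi n_m\rfloor)$ satisfy $\pi_{m+1}\le\pi_m/2$ and $\sum_m\pi_m<\min(a,1-a)$. Give mass $a$ to $0$, and mass $\pi_m/2$ to each of $\pm\delta_m$. The numbers $1>\delta_1>\delta_2>\dots>0$ are chosen below. Spread the remaining mass evenly over $\{\pm1,\dots,\pm N\}$, with $N$ so large that $0$ is the largest atom.

Take $n=n_m$. With probability at least $e^{-2}-o(1)$, exactly one entry $(i,j)$ of $Z$ equals $\pm\delta_m$, and no entry equals $\pm\delta_l$ with $l>m$. Condition on this event and on $(i,j)$. The other entries are then i.i.d.\ on a finite set that does not depend on $\delta_m$.

With probability tending to one, more than $(q_0+a)n/2$ of the other rows vanish in column $j$. These rows span $e_j^\perp$ with probability tending to one. Indeed, such a row lies in a given subspace of codimension $d$ in $e_j^\perp$ with probability at most $(a+o(1))^d$. So the expected number of redundant rows met before spanning is bounded.

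Write $Z=Z^0+x\,e_ie_j^\top$ with $x=\pm\delta_m$, and consider any $I\ni i$. There are two cases.
\begin{itemize}[leftmargin=5mm]
\item Suppose $e_i$ is outside the column space of $Z_I^0$ and $e_j$ is outside its row space. Choose $w\in\ker Z_I^0$ with $w_j=1$. Then $Z_Iw=xe_i$, so $v=Z_I^+e_i$ solves $Z_I^0v+xv_je_i=e_i$. This forces $(Z_I^+)_{ji}=v_j=1/x$.
\item Otherwise $Z_I$ and $Z_I^0$ have the same rank for small $x$, and $Z_I^+$ stays bounded as $x\to0$.
\end{itemize}
On the event above, the first case occurs at least once. Since $k\ge p$, we can take $I$ to consist of $i$ and $k-1$ rows that vanish in column $j$ and span $e_j^\perp$. So the coefficient of $y_i$ in $\bar\beta_j$ is $\pi/x+O(1)$ as $x\to0$, with $\pi\ge\binom nk^{-1}$.

There are finitely many possibilities for $(Z^0,i,j)$. We can therefore choose $\delta_m$, given $\delta_1,\dots,\delta_{m-1}$, so that this coefficient always exceeds $m$ in absolute value. Then $\bar\beta_j$ is conditionally Gaussian with standard deviation at least $m$. Finally, $\|\hb\|=O_\P(1)$ by Lemma~\ref{lem:inv}(ii), applied with a fraction in $(a,1)$. \qed

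\subsection{Proof of Corollary~\ref{cor:lip}}

Let $x_0=\E x_1$ and $w_i=x_i-x_0$. By \eqref{eq:HW}, $\max_i\|x_i\|^2\le Cn$ with probability tending to one. Then $1-H_{ii}\ge\mu/(K_{ii}+\mu)$ shows that Corollary~\ref{cor:kernel} applies. It remains to bound $\eps$.

For $i\ne j$, let $N=(\sum_{l\ne i,j}x_lx_l^\top+\mu\,\Id)^{-1}$, and let $\bar x$ be the mean of these $n-2$ rows. Then $\bar x^\top N\bar x\le1/(n-2)$. Also $\|\bar x-x_0\|=O_\P(1)$ uniformly in $i,j$, since this holds for the mean of all rows and deleting two rows changes that mean by $O_\P(n^{-1/2})$. So $x_0^\top Nx_0=O_\P(1/n)$, and Cauchy--Schwarz gives $x_0^\top Nw_i=O_\P(n^{-1/2})$.

Apply \eqref{eq:HW} to $w_i$, $w_j$ and $w_i+w_j$. The $2\times2$ matrix $Q=[x_i,x_j]^\top N[x_i,x_j]$ is then within $O_\P(\sqrt{\log n/n})$ of a nonnegative multiple of the identity, uniformly in $i,j$. As in Lemma~\ref{lem:entry}, this gives $\eps=O_\P(\sqrt{\log n/n})$. \qed

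\subsection{Technical lemmas}

\begin{lemma}[Invertibility of all subsamples]\label{lem:inv}
Suppose Assumption~\ref{asm:rmt} holds, and let $q_0\in(0,1)$. There is $c'>0$ such that, almost surely for large $n$:
\begin{enumerate}[label=(\roman*),leftmargin=8mm]
\item if $q_0<\phi$, then $\|Z^\top x\|\ge c'\sqrt n\|x\|$ for all $x$ with at most $q_0n$ nonzero entries;
\item if $q_0>\phi$ and every atom of $z$ has mass less than $q_0$, then $\|Z_Ix\|\ge c'\sqrt n\|x\|$ for all $x$ and all $|I|\ge q_0n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on the event $\|Z\|\le L\sqrt n$, for a large constant $L$. Let $a_*<1$ be the largest atom of $z$.

\emph{Vectors close to sparse ones.} Let $x$ be a unit vector and $\zeta>0$. If $\|x\|_\infty\ge\zeta$, conditioning gives
\[
\P\Big(\Big|\sum_lx_lz_l\Big|\le\delta\Big)\le\sup_v\P(|z-v|\le\delta/\zeta),
\]
which tends to $a_*$ as $\delta\to0$. If $\|x\|_\infty<\zeta$, the Berry--Esseen theorem bounds the probability by $C(\delta+\zeta)$. So for small $\delta$ the probability is, uniformly in $x$, bounded away from $1$ in case (i) and below $q_0$ by a fixed margin in case (ii).

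Hoeffding's inequality now gives $c_1>0$ such that each fixed unit vector satisfies the claim with constant $c_1$, simultaneously in $I$, with probability at least $1-e^{-c_1n}$. Put $\delta_1=c_1/(4L)$. For small $\delta_0$, the unit vectors with at most $\delta_0n$ nonzero entries have a $\delta_1$-net of size at most $e^{c_1n/2}$. By a union bound, the claim holds with constant $c_1/2$ for all unit vectors within $\delta_1$ of such a vector, outside an event of probability $e^{-c_1n/2}$.

\emph{Other vectors.} For any other unit vector, the part outside its $\lfloor\delta_0n\rfloor$ largest entries has norm at least $\delta_1/2$ and entries of size $O(n^{-1/2})$. Conditioning and Berry--Esseen give $\P(|\sum_lx_lz_l|\le\delta)\le C(\delta+n^{-1/2})$.

It suffices to consider at most $2^n$ matrices $Y$. These are $Z_I^\top$ with $|I|=\lfloor q_0n\rfloor$ in case (i), and $Z_I$ with $|I|=\lceil q_0n\rceil$ in case (ii). Each has size $N\times m$, with $N-m\ge c_2n$ for some $c_2>0$.

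Fix a small $\delta$ and let $n$ be large. If $\|Yx\|\le2\delta\sqrt n$, then all but $c_2n/2$ entries of $Yx$ are at most $\delta\sqrt{8/c_2}$ in absolute value. This has probability at most $2^N(C\delta)^{N-c_2n/2}$. For each $Y$, the vectors under consideration contain a $(\delta/L)$-net of size at most $(3L/\delta)^m$. So the probability that some $Y$ and $x$ have $\|Yx\|\le\delta\sqrt n$ is at most $C^n\delta^{c_2n/2}$. This is exponentially small if $\delta$ is small. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{lemma}[Entries of the hat matrix]\label{lem:entry}
In the settings of Theorem~\ref{thm:rmt}(a) and (b), $\max_{ij}|H_{ij}-\mathbf 1\{i=j\}\tr H/n|\to0$ almost surely. If $z$ is sub-Gaussian, the maximum is $O(\sqrt{\log n/n})$ almost surely.
\end{lemma}

\begin{proof}
Let $z_i^\top$ be the rows of $Z$. For $J\subset[n]$, Woodbury's identity gives
\begin{equation}\label{eq:block}
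H_{JJ}=\Id-(\Id+Q)^{-1},\qquad Q=(z_i^\top Nz_j)_{i,j\in J},\qquad N=\Sigma^{1/2}(X_{J^c}^\top X_{J^c}+\mu\,\Id)^{-1}\Sigma^{1/2}.
\end{equation}
Take $J=\{i,j\}$. Almost surely, for large $n$, we have $\|N\|\le C/n$ for all pairs; in setting (b) this is Lemma~\ref{lem:inv}(ii). We may therefore replace $N$ by zero when this bound fails, which keeps it independent of $z_i$ and $z_j$.

The map $Q\mapsto(\Id+Q)^{-1}$ is $1$-Lipschitz on positive semidefinite matrices. So $|H_{ij}|$ and $|H_{ii}-H_{jj}|$ are at most $2\|Q-(\tr N)\Id\|$. It suffices to bound this quantity uniformly over pairs. By polarization, we need only bound $w^\top Nw-\tr N$ for $w=z_i$, $w=z_j$ and $w=(z_i+z_j)/\sqrt2$. In the sub-Gaussian case, use \eqref{eq:HW} and a union bound.

In general, choose $\delta>0$ with $(4+\nu)(1/2-\delta)>2$. By Borel--Cantelli along dyadic $n$, almost surely all entries of $Z$ are eventually at most $n^{1/2-\delta}$ in absolute value. Truncate the entries of $z_i$ and $z_j$ at this level and standardize them. The corrections to the mean and variance are $o(1)$, and $\|z_i\|\le C\sqrt n$. So the quadratic forms change by $o(1)$, uniformly over pairs.

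For the truncated vectors, \eqref{eq:BS} bounds the $m$th moment by $C_m(n^{-m/2}+n^{-1-2\delta(m-2)})$. This is $O(n^{-4})$ for large $m$. Markov's inequality, a union bound and Borel--Cantelli finish the proof.
\end{proof}

\end{document}
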